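\documentclass[aps,prx,twocolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sob}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\begin{document}

\title{Anomalous damping in fracton superfluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that thermal fluctuations change the hydrodynamic mode of a
fracton superfluid in every physical dimension. For a charge condensate
with dipole symmetry and no conserved energy or momentum, linear
hydrodynamics predicts $\omega\sim\pm k^2-ik^4$. In a family of
interacting lattice models, we prove that the $k^4$ linewidth holds at
generic density if and only if $d>4$. For $d<4$ the linewidth is larger
by a power of $1/k$, although it remains much smaller than the frequency.
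The proof does not assume weak coupling, and it covers all multipole
orders: with moments of degree below $n$ conserved, the critical
dimension is $2n$. We then obtain a self-consistent kinetic equation,
justified by power counting, and find its exact long-wavelength solution.
For the dipole-conserving superfluid in $d=2,3$ it gives
$\omega=\pm ck^2-i\mathcal{A}k^{2+\sqrt d}$, with $\mathcal A$ fixed by
thermodynamics alone.
\end{abstract}

\maketitle

\textit{Introduction.}---
Conservation of multipole moments slows the approach to equilibrium. With
a conserved dipole moment, charge relaxes at a rate $k^4$~\cite{GLN}, as
observed in tilted optical lattices~\cite{tilt}. Condensing the charges
produces a fracton superfluid, whose Goldstone mode disperses
quadratically~\cite{Yuan,Lake}. Stahl, Qi, Glorioso, Lucas and
Nandkishore~\cite{Stahl} constructed the hydrodynamics of these systems
without conserved energy or momentum. In the `charge condensate,' where
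the symmetry is fully broken, they found $\omega\sim\pm k^2-ik^4$. Later
theories added momentum conservation~\cite{Armas,Jain,Glod}, and
quartically damped modes appear there too. These dispersion relations all
come from linearized equations.

Linearization can fail, as it does in smectics~\cite{MRT}. The closest
precedent for our work is due to Glorioso, Guo, Rodriguez-Nieva and
Lucas~\cite{GGRL}; see also~\cite{GHGRL,Osborne,active}. They found by
power counting that a fluid with conserved dipole moment \emph{and}
momentum has a relevant nonlinearity below four dimensions. They gave a
rough estimate $2+d/2$ for its damping exponent, supported by simulations
in $d=1$. We know of no proof of such a breakdown in a
multipole-conserving system, and of no calculation of anomalous damping
in the charge condensate.

In this Letter we supply both. Writing the linewidth as
$\Gamma_k\sim k^\zeta$, we collect the results for dipole symmetry in
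Table~\ref{tab}. The bounds are theorems about lattice models and extend
to every multipole order. The value $\zeta=2+\sqrt d$ rests on a kinetic
closure, which we support by power counting but do not prove.

\begin{table}[b]
\begin{ruledtabular}
\begin{tabular}{cccc}
$d$ & Linear theory~\cite{Stahl} & Theorem 1 & Kinetic theory\\ \hline
1 & $\zeta=4$ & $16/7\le\zeta<4$ & \\
2 & $\zeta=4$ & $8/3\le\zeta<4$ & $2+\sqrt2$\\
3 & $\zeta=4$ & $16/5\le\zeta<4$ & $2+\sqrt3$\\
4 & $\zeta=4$ & $\Gamma_k/k^4\to\infty$ & \\
$>4$ & $\zeta=4$ & $\zeta=4$ &
\end{tabular}
\end{ruledtabular}
\caption{Damping of the charge condensate with dipole symmetry, at
generic density.}
\label{tab}
\end{table}

\textit{Effective action.}---
In the charge condensate the dipole phase is locked to
$\nabla_i\phi$~\cite{Stahl}, leaving the phase $\phi$ and its conjugate
density $\rho$ as the slow fields. As in that work, we assume
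time-reversal symmetry and exclude vortices. Invariance under
$\phi\to\phi+b+c_ix^i$ allows the free energy
\begin{equation}
H=\int\! d^dx\Big[V(\rho)+\frac{\kappa_1(\rho)}2(\nabla^2\phi)^2
+\frac{\kappa_2(\rho)}2(\nabla_i\nabla_j\phi)^2\Big].
\end{equation}
With $\mu=\delta H/\delta\rho$ and noise fields $\Phi$ and $R$, the
hydrodynamic Lagrangian~\cite{LG} is
\begin{align}
\mathcal L_{\rm eff}={}&R\Big(\partial_t\phi-\mu
+\Lambda\frac{\delta H}{\delta\phi}\Big)
+iT\big[\Lambda R^2+B(\nabla^2\Phi)^2\big]\nonumber\\
&-\Phi\Big(\partial_t\rho+\frac{\delta H}{\delta\phi}
+B\nabla^4\mu\Big). \label{eq:action}
\end{align}
Set $\kappa=\kappa_1+\kappa_2$ and $\chi=1/V''$. The quadratic part of the
action gives the known mode $\omega=\pm ck^2-iD_0k^4$, where
\begin{equation}
c=\sqrt{\kappa/\chi},\qquad D_0=\tfrac12(\Lambda\kappa+B/\chi).
\label{eq:bare}
\end{equation}
The cubic terms will enter through the Gr\"uneisen parameter
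\begin{equation}
\G=\partial\ln c/\partial\rho .
\end{equation}
It vanishes at a particle-hole symmetric point and is generically nonzero
elsewhere.

To obtain exact statements we put this theory on a periodic cubic lattice
of $N$ sites, with constant stiffness. We allow any multipole order. Fix
an integer $n\ge2$, with $n=2$ the dipole case. Let $K=(-\Delta)^{n/2}$,
where $\Delta$ is the lattice Laplacian, and let $\eps_q\simeq|q|^n$ be
the eigenvalues of $K$. With $u=K\phi$ and $T=1$, take
$H=\sum_x[V(\rho_x)+u_x^2/2]$ and
\begin{align}
\partial_t\phi&=V'(\rho)-\gamma K^2\phi+\sqrt{2\gamma}\,\xi,\nonumber\\
\partial_t\rho&=-K^2\phi-\gamma K^2V'(\rho)+\sqrt{2\gamma}\,K\xi' .
\label{eq:model}
\end{align}
Here $\gamma>0$, and $\xi,\xi'$ are independent white noises. The
operator $K^2$ has finite range, and $K\xi'$ has the same law as the
$n$-fold divergence of a tensor white noise. The dynamics is therefore
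local, and it locally conserves all charge moments of degree below $n$.

We allow any smooth $V$ whose second derivative lies between two positive
constants and whose higher derivatives are bounded. In the stationary
state $e^{-H}$, all $\rho_x$ and $u_x$ are independent. (We give $u$ an
independent Gaussian zero mode, which does not enter the dynamics.) We
absorb the chemical potential into $V$ and normalize $\E\rho_x=0$ and
$\E\rho_x^2=1$. The thermodynamic Gr\"uneisen parameter is then
\begin{equation}
\G=-\tfrac12\,\E\rho_x^3 .
\end{equation}

\textit{Hydrodynamic regimes.}---
We need a definition of the linewidth that does not presuppose a pole.
Let $\rho_k=N^{-1/2}\sum_xe^{-ik\cdot x}\rho_x$ and
\begin{align}
G_k(z)&=\int_0^\infty\! dt\,e^{-zt}\,\E[\rho_{-k}(0)\rho_k(t)],\\
\frac1{2\Gamma_k}&=\sup_\omega\,\re G_k(\eps_k^2-i\omega).
\label{eq:width}
\end{align}
The structure factor has fixed total weight, so its inverse peak height
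measures its width. Equation~\eqref{eq:width} does this with frequency
resolution $\eps_k^2\simeq k^{2n}$. For quadratic $V$ it gives
$\Gamma_k\simeq(1+\gamma)k^{2n}$, the damping rate plus the resolution.
More generally, a mode of finite weight with damping $Dk^{2n}$ would give
$\Gamma_k=O(k^{2n})$, whatever the renormalized value of $D$.

Throughout, $\lesssim$ hides positive constants depending only on $n$,
$d$, $V$ and $\gamma$.

\textbf{Theorem 1.} \textit{Suppose $\G\ne0$. There is a $\delta>0$ such
that the following holds for every small $k\neq0$, on every sufficiently
large lattice that admits the wavevector $k$. For $d<2n$,}
\begin{equation}
k^{2n-\delta}\lesssim\Gamma_k\lesssim k^{4n^2/(4n-d)} .
\label{eq:thm}
\end{equation}
\textit{For $d=2n$,}
\begin{equation}
k^{2n}\ln\ln(1/k)\lesssim\Gamma_k\lesssim k^{2n}\ln(1/k).
\end{equation}
\textit{For $d>2n$, $k^{2n}\lesssim\Gamma_k\lesssim k^{2n}$.}

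The linear theory thus gives the right linewidth exactly when $d>2n$.
Below this dimension it gives the wrong exponent, however weak the
nonlinearity. Since $4n^2/(4n-d)>n$, the linewidth is always
parametrically smaller than the frequency.

The proof is in the Appendices. Its physical content is that the
Josephson relation contains the term $\G\rho^2$, which overlaps with the
energies of the Goldstone modes themselves. Those energies decay slowly,
so they act on the phase as noise with a long memory. We make this precise
with the resolvent method, introduced for superdiffusion by Landim,
Quastel, Salmhofer and Yau~\cite{LQSY} and applied to a chain with
exponential interactions in~\cite{BG}. Here the estimates must hold at
the frequency of a propagating mode, and for general $V$. In that setting
the bare mode energies yield only a logarithmic enhancement. We obtain a
power by adding a cubic correction that removes their nonresonant
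three-wave interactions.

\textit{Exploring the charge condensate.}---
We now compute the exponent for $n=2$. The derivation of
Eq.~\eqref{eq:kin} is a physical argument and plays no part in
Theorem~1.

Consider thermal Goldstone modes of wavevector $q$, in a background that
varies at wavevector $k\ll q$. A mode of action $n_q$ has energy
$E_q=c(\rho)q^2n_q$. Differentiating at fixed action, we find its
contribution to the chemical potential:
\begin{equation}
\delta\mu=\G\int_q\delta E_q,\qquad
\int_q\equiv\int\frac{d^dq}{(2\pi)^d}.
\end{equation}
There is no corresponding term in the dipole current, because time
reversal and inversion forbid a frequency shift linear in a uniform
$\nabla_i\nabla_j\phi$.

Each $\delta E_q$ has variance $T^2$, travels at the group velocity $2cq$,
and decays at the rate $2\Gamma_q$. The Kubo formula for the phase noise
therefore gives
\begin{equation}
\delta\Lambda(k)=T\G^2\int_q\re\frac1{2\Gamma_q+2ic\,q\cdot k},
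\end{equation}
where we dropped the external frequency $ck^2\ll cqk$. Inserting this
in~\eqref{eq:bare}, and setting the cutoff to one, we obtain
\begin{equation}
\Gamma_k=k^4\bigg[D_0+\frac{\kappa T\G^2}{4}\int_{|q|<1}
\frac{\Gamma_q}{\Gamma_q^2+c^2(q\cdot k)^2}\bigg]. \label{eq:kin}
\end{equation}
The kernel is familiar from sound attenuation by thermal
phonons~\cite{Akhiezer}. As in Andreev's treatment of low-dimensional
liquids~\cite{Andreev}, the rate inside the integral is itself the
unknown.

Suppose $\Gamma_q\sim q^s$ with $s>d>1$. The infrared divergence is cut
off at $q_*\sim k^{1/(s-1)}$, where a mode travels a distance $1/k$ in
its lifetime. Hence $\Gamma_k\sim k^4q_*^{d-s}$, and the exponent is
mapped to
\begin{equation}
s\mapsto 3+\frac{d-1}{s-1}.
\end{equation}
In $d=3$, iterating from the linear theory gives
$4,\frac{11}3,\frac{15}4,\frac{41}{11},\dots$. The fixed point obeys
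$(\zeta-2)^2=d$, so that
\begin{equation}
\omega=\pm ck^2-i\mathcal A\,k^{2+\sqrt d},\qquad d=2,3.
\label{eq:main}
\end{equation}
An irrational exponent arises from a similar recursion in the
one-dimensional Fibonacci classes~\cite{Popkov}.

In the last Appendix we prove that~\eqref{eq:kin} has positive isotropic
solutions and that all of them behave as in~\eqref{eq:main}. The
amplitude is independent of $D_0$ and of the cutoff. In three dimensions,
\begin{equation}
\mathcal A=\bigg[\frac{\kappa T\G^2\,c^{\sqrt3-2}}
{32\pi\sin(\pi\sqrt3/2)}\bigg]^{1/\sqrt3}. \label{eq:amp}
\end{equation}
For the model~\eqref{eq:model} at general order, the same closure gives
\begin{equation}
\zeta=\frac{3n-2+\sqrt{(n-2)^2+4d}}2,\qquad n\le d<2n.
\label{eq:zetan}
\end{equation}

We can check the closure for $n=2$ by estimating what it omits. The
cubic coupling, measured against the frequency $q^2$, scales as
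$q^{d/2}$, so the modes at $q_*\to0$ are weakly coupled. Collisions among
modes of comparable wavevector occur at a rate $q^{2+d}$. They correct
both the rate and the vertex by a relative amount $q^{d-\sqrt d}$. The
modes that do dominate $\Gamma_q$ lie at $q^{1/(\zeta-1)}\gg q$ and relax
parametrically faster, so the energy passed to them does not prolong the
memory. Finally, three-mode terms in $\delta\mu$ contribute $q^{2d-2}$ to
$\delta\Lambda$ from the scale $q$, which is infrared convergent. All
these corrections are subleading for $d>1$. We therefore
expect~\eqref{eq:main} to be asymptotically exact, but we make no
prediction for $d=1$.

The estimate $2+d/2$ of Ref.~\cite{GGRL} is what one finds by keeping the
bare rate $q^4$, ignoring the group velocity, and cutting off the
integral at the external frequency. That procedure is not appropriate for
the charge condensate, where every slow mode propagates. The fluid of
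Ref.~\cite{GGRL} also has nonpropagating shear modes in $d\ge2$, so its
exponent may differ from ours. In $d=1$ its chain has the same
Hamiltonian part as~\eqref{eq:model} with $n=2$, and the value
$\zeta\approx2.5$ reported there lies inside the window~\eqref{eq:thm}.

\textit{Discussion.}---
We have proved that the charge condensates~\eqref{eq:model} are
anomalously damped in $d\le2n$ whenever $\G\neq0$. With dipole symmetry
this includes $d=3$, where kinetic theory replaces the exponent 4 of
Ref.~\cite{Stahl} by $2+\sqrt3$. The effect relies on the bare damping
being much smaller than the frequency. The normal phase and the dipole
condensate have no such separation, and by power counting their
dispersion relations should be unchanged.

Our results need a phase stiffness but not long-range order of
$e^{i\phi}$, which is absent at $T>0$ in precisely the dimensions
$d\le2n$~\cite{MW}. For a compact phase they apply below the spacing of
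free vortices. With dipole symmetry we expect this length to be
exponentially large at low $T$ in $d=2$, and infinite in $d=3$, where
vortex lines have a tension. Energy must also relax to a bath, since
diffusing heat would otherwise dominate the damping~\cite{GHGRL}. The
crossover in $d=3$ is slow, because the bare term is suppressed only by
$k^{2-\sqrt3}$. Tuning the density through a zero of $\G$ may thus be an
easier test than fitting an exponent. A proof of the
value~\eqref{eq:main} in a microscopic model remains open.

\textit{Appendix: Resolvent estimates.}---
In this Appendix and the next, $\int_p=N^{-1}\sum_p$ and
$\langle f,g\rangle=\E\bar fg$. For a function $h$ of one variable,
$h_p=N^{-1/2}\sum_xe^{-ip\cdot x}h(\rho_x)$. We call $h$ \emph{nonlinear}
if $\E h=\E\rho h=0$. Integration by parts shows that $w=V'-\rho$ is
nonlinear. All one-site functions below, and their derivatives, grow at
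most polynomially.

The generator of~\eqref{eq:model} is $L=A+S$. Its antisymmetric part is
the derivation
\begin{equation}
A\rho_p=-\eps_pu_p,\qquad Au_p=\eps_p(\rho_p+w_p). \label{eq:A}
\end{equation}
Its symmetric part obeys $-\langle f,Sg\rangle=\D(f,g)$, where
\begin{equation}
\D(f,g)=\gamma\sum_{v=\rho,u}\sum_x
\big\langle(K\partial_vf)_x,(K\partial_vg)_x\big\rangle .
\end{equation}
Write $\D(g)=\D(g,g)$ and define
\begin{equation}
\|g\|_\lambda^2=\lambda\|g\|^2+\D(g),\quad
\|X\|_{-\lambda}=\sup_g\frac{|\langle X,g\rangle|}{\|g\|_\lambda}.
\end{equation}
Clearly $\|X\|_{-\lambda}^2\le\|X\|^2/\lambda$. We also set
\begin{align}
I(\lambda)&=\int_l\frac1{\lambda+\gamma\eps_l^2},\\
\mathcal E_\lambda(\psi)&=I(\lambda)\int_l|\psi|^2
+\frac1\lambda\Big(\int_l|\psi|\Big)^2 .
\end{align}
For small $\lambda$ and large $N$, $I(\lambda)$ is of order
$\lambda^{d/2n-1}$, $\ln(1/\lambda)$ and $1$ for $d<2n$, $d=2n$ and
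$d>2n$ respectively.

\textbf{Lemma.} \textit{Let $q\ne0$, and let $\psi(l)$ be any function of
momentum.}

\textit{(a) If each $W_p$ depends only on $\rho$, then}
\begin{equation}
\Big\|\sum_pu_pW_p\Big\|_{-\lambda}^2\le
\sum_p\|W_p\|^2_{-(\lambda+\gamma\eps_p^2)} .
\end{equation}

\textit{(b) Let $P^{(x)}$ be the translates of a monomial of degree at
most three in the $\rho_y$ and $u_y$. Let $X$ be
$N^{-1/2}\sum_xe^{-iq\cdot x}P^{(x)}$ minus its projection on $\rho_q$
and $u_q$. Then $\|X\|_{-\lambda}^2\lesssim I(\lambda)$, uniformly in the
positions of the factors.}

\textit{(c) For fixed one-site functions $a$ and $h$, with $\E a=0$ and
$h$ nonlinear,}
\begin{equation}
\Big\|N^{-1/2}\sum_l\psi(l)a_lh_{q-l}\Big\|_{-\lambda}^2
\lesssim\mathcal E_\lambda(\psi).
\end{equation}

\textit{(d) We have}
\begin{multline}
\Big\|w_q-\G N^{-1/2}\sum_l\psi(l)\rho_l\rho_{q-l}\Big\|_{-\lambda}^2\\
\lesssim\int_l\frac{|1-\psi(l)|^2}{\lambda+\gamma\eps_l^2}
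+\mathcal E_\lambda(\psi).
\end{multline}
\textit{In particular, $\|w_q\|_{-\lambda}^2\lesssim I(\lambda)$.}

Part (d) is a momentum-resolved form of the second-order Boltzmann--Gibbs
principle~\cite{GJ}. Integration by parts has been used to prove other
versions of that principle; see~\cite{Hayashi}.

\textit{Proof.} (a) Let $g_p=\E_u[\bar u_pg]$, averaging over $u$ only.
Then $\langle\sum_pu_pW_p,g\rangle=\sum_p\langle W_p,g_p\rangle$. By
Bessel's inequality, $\sum_p\|g_p\|^2\le\|g\|^2$, and $\sum_p\D(g_p)$ is
at most the $\rho$ part of $\D(g)$. Gaussian integration by parts
expresses $g_p$ as the $u$ average of a Fourier component of
$\partial_ug$. Hence $\sum_p\gamma\eps_p^2\|g_p\|^2$ is at most the $u$
part of $\D(g)$. The Cauchy--Schwarz inequality gives (a).

The other parts follow from one inequality. Let
$\partial_x=\partial/\partial\rho_x$, with adjoint
$\partial_x^*=V'(\rho_x)-\partial_x$. Let
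$\sob fg=\E[\bar fg+\nabla\bar f\cdot\nabla g]$, with the gradient taken
in all variables. Since $[\partial_y,\partial_x^*]=\delta_{xy}V''$, any
functions $\beta_x$ satisfy
\begin{align}
\Big\|\sum_x\partial_x^*\beta_x\Big\|^2
&=\sum_x\E V''|\beta_x|^2
+\sum_{x,y}\langle\partial_y\beta_x,\partial_x\beta_y\rangle\nonumber\\
&\lesssim\sum_x\sob{\beta_x}{\beta_x}. \label{eq:sk}
\end{align}
Put $Z=(\lambda+\gamma K^2)^{-1}$ and split
$\beta=\lambda Z\beta+\gamma K^2Z\beta$. In
$\langle\sum_x\partial_x^*\beta_x,g\rangle$, bound the first piece
by~\eqref{eq:sk} and $\|g\|$. The second piece equals
$\gamma\sum_x\langle(KZ\beta)_x,(K\partial g)_x\rangle$, which we bound
using $\D(g)$. As $\lambda Z^2+\gamma K^2Z^2=Z$, the result is
\begin{equation}
\Big\|\sum_x\partial_x^*\beta_x\Big\|_{-\lambda}^2\lesssim
\sum_{x,y}Z_{xy}\sob{\beta_x}{\beta_y}, \label{eq:master}
\end{equation}
with $|Z_{xy}|\le I(\lambda)$. The same holds for $u$ derivatives.

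A one-site function $h$ of mean zero equals $\partial^*\tau_h$, where
$\tau_h(\rho)=e^{V(\rho)}\int_\rho^\infty he^{-V}$. Moreover
$\E\tau_h=\E\rho h$, which vanishes if $h$ is nonlinear.

(b) Write the power of each distinct variable as its mean plus a centered
function, and expand. Constants drop out because $q\ne0$. What remains is
a linear term plus a bounded number of products $hP'$. Here $h$ is a
centered function of one variable, and either $P'=1$ and $h$ is nonlinear,
or $P'$ is a centered polynomial in the other variables. In both cases
$hP'=\partial^*(\tau_hP')$ with $\E\tau_hP'=0$. These products are
therefore orthogonal to all linear functions, and they make up $X$. Each
$\tau_hP'$ involves at most three sites, so it is orthogonal in
$\sob\cdot\cdot$ to all but nine of its translates. Now
apply~\eqref{eq:master}.

(c) In real space the function is $\sum_{x,y}b_{xy}a(\rho_x)h(\rho_y)$,
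with $\sum|b_{xy}|^2=\int_l|\psi|^2$. Its diagonal part is
$(\int_l\psi)(ah)_q$, whose squared $L^2$ norm is
$\lesssim(\int_l|\psi|)^2$. Its off-diagonal part is
$\sum_y\partial_y^*\beta_y$, with
$\beta_y=\tau_h(\rho_y)\sum_{x\ne y}b_{xy}a(\rho_x)$. Independence and
$\E a=\E\tau_h=0$ give $\sob{\beta_y}{\beta_y}\lesssim\sum_x|b_{xy}|^2$,
and $|\sob{\beta_x}{\beta_y}|\lesssim|b_{xy}b_{yx}|$ for $x\ne y$. Again
apply~\eqref{eq:master}.

(d) Let $\tau=\tau_w$ and
$\partial_l^*=N^{-1/2}\sum_xe^{-il\cdot x}\partial_x^*$. Then
$w_q=N^{-1/2}\sum_l\partial_l^*\tau_{q-l}$. Insert $1=(1-\psi)+\psi$ in
this sum. The $1-\psi$ part gives the first term of (d),
by~\eqref{eq:master} in Fourier space. The $\psi$ part equals
\begin{equation}
N^{-1/2}\sum_l\psi(l)V'_l\,\tau_{q-l}-\Big(\int_l\psi\Big)\tau'_q .
\end{equation}
We bound its last term in $L^2$. Since
$\E\rho\tau=\frac12\E\rho^2w=\G$, the function
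$\tilde\tau=\tau-\G\rho$ is nonlinear. Finally,
\begin{equation}
V'_l\tau_{q-l}-\G\rho_l\rho_{q-l}
=V'_l\tilde\tau_{q-l}+\G w_l\rho_{q-l},
\end{equation}
and (c) applies to both terms on the right. $\square$

\textit{Appendix: Derivation of the linewidth bounds.}---
We now prove Theorem~1. The lattice is taken large at fixed $k$, so that
momentum sums can be estimated by integrals. Write $\eps=\eps_k$,
$z=\lambda-i\omega$ and $g=(z-L)^{-1}\rho_k$. Then
$G\equiv G_k(z)=\langle\rho_k,g\rangle$ and $\re G=\|g\|_\lambda^2$. For
any polynomial $f$,
\begin{equation}
z\langle f,g\rangle+\D(f,g)+\langle Af,g\rangle=\langle f,\rho_k\rangle .
\label{eq:weak}
\end{equation}
Take $f=\rho_k$ and $f=u_k$, and eliminate $\langle u_k,g\rangle$. With
$y=z+\gamma\eps^2$ and $W=\langle w_k,g\rangle$, this gives
\begin{equation}
(y^2+\eps^2)G=y-\eps^2(1+\gamma y)W. \label{eq:dyson}
\end{equation}
By Lemma (d), $|W|^2\lesssim I(\lambda)\re G$.

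\emph{Upper bounds.} Take $\omega=\eps$ and $\eps^2\le\lambda\le\eps$.
Then $|y|\ge\eps$ and $|y^2+\eps^2|\lesssim\lambda\eps$. Also
$|G|^2\le\|g\|^2\le\re G/\lambda$, so~\eqref{eq:dyson} implies
\begin{equation}
1\lesssim[\lambda+\eps^2I(\lambda)]\re G .
\end{equation}
On the half plane $\re z\ge\eps^2$, the function $\re G_k$ is bounded and
harmonic, so it is at most its boundary supremum $1/2\Gamma_k$. Hence
$\Gamma_k\lesssim\lambda+\eps^2I(\lambda)$. Choosing
$\lambda=k^{4n^2/(4n-d)}$ for $d<2n$, and $\lambda=\eps^2$ otherwise,
proves the three upper bounds.

\emph{Reduction to a trial function.} From now on $\lambda=\eps^2$. The
lower bound for $d>2n$ is just $|G|\le1/\lambda$, so let $d\le2n$.

If $|\omega|\notin[\eps/2,2\eps]$, then
$|y^2+\eps^2|\gtrsim|y|^2+\eps^2$. Equation~\eqref{eq:dyson} gives
$|G|\lesssim1/\eps+|W|$, and therefore
$|G|\lesssim1/\eps+I(\lambda)\lesssim k^{1-2n}$.

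For $|\omega|\in[\eps/2,2\eps]$, take any polynomial $f$ and define
\begin{align}
m&=\langle\rho_k,f\rangle,\nonumber\\
\mathcal C&=\eps^2\|f-m\rho_k\|_{-\lambda}^2+\D(f)+\|Af\|_{-\lambda}^2 .
\label{eq:cost}
\end{align}
Substituting
$\langle f,g\rangle=\bar mG+\langle f-m\rho_k,g\rangle$
in~\eqref{eq:weak} gives $|m|^2|zG-1|^2\lesssim\mathcal C\,|G|$. So either
$|zG|\le2$ or $|G|\lesssim\mathcal C/(\eps|m|)^2$. Combining the cases,
\begin{equation}
\Gamma_k\gtrsim k^{2n}\min\big\{|m|^2/\mathcal C,\;1/k\big\}.
\label{eq:var}
\end{equation}

\emph{The trial function for $d<2n$.} Set
\begin{equation}
Q=k^{1/(d+2)},\qquad M=Q^{-\alpha},
\end{equation}
with a small $\alpha>0$ to be fixed last. Below, $M^C$ denotes a power
whose exponent depends only on $n$ and $d$, and may change from line to
line. Let $\theta\ge0$ be a smooth, even, nonzero function supported in
$1\le|p|\le2$. Put $F(p)=\theta((p-k/2)/Q)$ and $p'=k-p$, so that
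$F(p)=F(p')$. The energy in this shell of modes is
\begin{equation}
f_2=\frac1{2\sqrt N}\sum_pF(p)\,(\rho_p\rho_{p'}+u_pu_{p'}).
\label{eq:f2}
\end{equation}
By~\eqref{eq:A},
\begin{equation}
Af_2=\frac1{\sqrt N}\sum_pF(p)\,u_p
\big[(\eps_{p'}-\eps_p)\rho_{p'}+\eps_{p'}w_{p'}\big]. \label{eq:Af2}
\end{equation}
We will cancel the part $\G\rho_l\rho_{l'}$ of $w_{p'}$, where $l'=p'-l$,
away from three-wave resonances.

To locate the resonances, let $\hat p=p/Q$, $\hat l=l/Q$ and
$(e_1,e_2,e_3)=(|\hat p|^n,|\hat l|^n,|\hat p+\hat l|^n)$. Consider
\begin{equation}
\Pi=\prod_{\pm,\pm}(e_1\pm e_2\pm e_3)
=\sum_ie_i^4-2\sum_{i<j}e_i^2e_j^2 .
\end{equation}
This is a polynomial of degree at most $4n$ in $\hat l$. At
$\hat l=\hat p$ it equals $4^n(4^n-4)e_1^4$. Since $n\ge2$, this is
bounded away from zero on the support of $F$.

We use the multivariate Remez inequality~\cite{Remez}: for a polynomial of
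degree at most $r$, a convex body $\Omega\subset\mathbb R^d$, and a
measurable $U\subset\Omega$,
\begin{equation}
\sup_\Omega|\Pi|\le\big(4d\,|\Omega|/|U|\big)^r\sup_U|\Pi| .
\end{equation}
With $t=M^{-4n(d+1)}$, it shows that the set
$\{|\hat l|\le M,\ |\Pi|\le2t\}$ has volume $\lesssim1/M$. Let
$0\le\eta\le1$ be smooth, equal to 1 on $[-1,1]$, and supported in
$[-2,2]$. Define the cutoff
\begin{equation}
\sigma(p,l)=\eta(|\hat l|/M)\,[1-\eta(\Pi/t)] .
\end{equation}
For $\lambda'\gtrsim Q^{2n}$ it satisfies
\begin{equation}
\int_l\frac{(1-\sigma)^2}{\lambda'+\gamma\eps_l^2}
\lesssim\frac{Q^{d-2n}}M+(QM)^{d-2n}\lesssim\frac{Q^{d-2n}}M .
\label{eq:gain}
\end{equation}
The factor $1/M$ is the source of the anomalous power.

On the support of $F\sigma$, each factor of $\Pi$ has modulus
$\gtrsim M^{-C}$. Also, $\Pi$ vanishes at $\hat l=0$ and
$\hat l=-\hat p$, and its gradient is $\lesssim M^C$. Replacing the $e_i$
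by $(\eps_p,\eps_l,\eps_{l'})/Q^n$ costs an error
$\lesssim(Q^2+k/Q)M^C\lesssim Q^2M^C$. For small $\alpha$ we therefore
have, on this support,
\begin{gather}
QM^{-C}\lesssim|p|,|l|,|l'|\lesssim QM,\nonumber\\
|\eps_p\pm\eps_l\pm\eps_{l'}|\gtrsim Q^nM^{-C}. \label{eq:supp}
\end{gather}
In particular, none of the three momenta equals $k$.

Let $A_0$ be the derivation~\eqref{eq:A} with $w$ omitted. Consider the
eight formal products of three fields, each $\rho$ or $u$, with momenta
$p,l,l'$. On their span $A_0$ is an antisymmetric matrix with eigenvalues
$i(\pm\eps_p\pm\eps_l\pm\eps_{l'})$. By~\eqref{eq:supp}, its inverse has
norm $\lesssim Q^{-n}M^C$. We take $f=f_2+f_3$, where
\begin{equation}
f_3=-\frac\G N\sum_{p,l}F(p)\,\eps_{p'}\,\sigma(p,l)\,
A_0^{-1}(u_p\rho_l\rho_{l'}).
\end{equation}
Since $A_0$ reverses parity in $u$, only terms of type $\rho\rho\rho$ and
$\rho uu$ occur. Their kernels are smooth in $(p,l)$, have $j$th
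derivatives $\lesssim Q^{-j}M^{C_j}$ for each $j\ge0$, and are supported
in a ball of radius $\lesssim QM$.

\emph{The overlap.} We have
$\langle\rho_k,f_2\rangle=-\G\int_pF$. No momentum in $f_3$ equals $k$, so
only the fourth cumulant of $\rho$ contributes to
$\langle\rho_k,f_3\rangle$, which is thus $O(Q^{2d}M^C)$. For small
$\alpha$,
\begin{equation}
|m|\gtrsim Q^d. \label{eq:m}
\end{equation}
This is the only place where $\G\neq0$ is needed.

\emph{The cost.} We estimate the three terms of~\eqref{eq:cost} in turn.

The derivative and support bounds imply that the real-space kernels of
$f$ have $\ell^1$ norm $\lesssim M^C$. Also $\langle u_k,f\rangle=0$ by
parity. Lemma (b) and the triangle inequality give
\begin{equation}
\eps^2\|f-m\rho_k\|_{-\lambda}^2\lesssim\eps^2I(\eps^2)M^C
\lesssim k^dM^C. \label{eq:c1}
\end{equation}

Next, $\D(f_2)\lesssim\int_pF^2\eps_p^2$. A Fourier component of the
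gradient of $f_3$ is a quadratic form in independent variables. It has
nonzero total momentum and hence zero mean. Its squared norm is thus at
most a constant times the squared $\ell^2$ norm of its kernel. It follows
that
\begin{equation}
\D(f)\lesssim Q^{d+2n}+Q^{2d+2n}M^C. \label{eq:c2}
\end{equation}

Finally, $Af=Y_1+Y_2+Y_3$. Here $Y_1$ is the first term
of~\eqref{eq:Af2}, $Y_3=(A-A_0)f_3$, and
\begin{equation}
Y_2=\frac1{\sqrt N}\sum_pF\eps_{p'}u_p
\Big[w_{p'}-\frac\G{\sqrt N}\sum_l\sigma\rho_l\rho_{l'}\Big].
\end{equation}
The operator $A-A_0$ replaces one factor $u_q$ by $\eps_qw_q$. So $Y_3$
consists of terms of type $u\rho w$, with kernels $\lesssim Q^nM^C$.

All three $Y_i$ are linear in $u$, and Lemma (a) applies. It raises
$\lambda$ to a value $\lambda'\gtrsim Q^{2n}$ in $Y_1$ and $Y_2$, and
$\lambda'\gtrsim Q^{2n}M^{-C}$ in $Y_3$. For any $|\psi|\le1$ supported
in $|l|\lesssim QM$, we then have
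$\mathcal E_{\lambda'}(\psi)\lesssim Q^{2d-2n}M^C$. For $Y_1$ we use
$|\eps_{p'}-\eps_p|\lesssim kQ^{n-1}$ and the $L^2$ bound. For $Y_2$ we
use Lemma (d) and~\eqref{eq:gain}. For $Y_3$ we use Lemma (c). The results
are
\begin{align}
\|Y_1\|_{-\lambda}^2&\lesssim k^2Q^{d-2},\nonumber\\
\|Y_2\|_{-\lambda}^2&\lesssim Q^{2d}/M+Q^{3d}M^C,\nonumber\\
\|Y_3\|_{-\lambda}^2&\lesssim Q^{3d}M^C. \label{eq:c3}
\end{align}

Since $k=Q^{d+2}$ and $1\le d\le2n-1$,
Eqs.~\eqref{eq:c1}, \eqref{eq:c2} and~\eqref{eq:c3} combine to
\begin{equation}
\mathcal C\lesssim Q^{2d}\big(M^{-1}+QM^C\big).
\end{equation}
Fix $\alpha$ small enough for~\eqref{eq:supp} and~\eqref{eq:m}, and such
that $\alpha(C+1)\le1$. Then $|m|^2/\mathcal C\gtrsim M$.
Equation~\eqref{eq:var} gives the lower bound in~\eqref{eq:thm}, with
$\delta=\alpha/(d+2)$.

\emph{The case $d=2n$.} Take $f=f_2$ as in~\eqref{eq:f2}, but with
\begin{equation}
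F(p)=\sum_{j=1}^J\frac{\theta((p-k/2)/Q_j)}{j\,Q_j^d},
\qquad Q_j=4^{-j}.
\end{equation}
Here $J$ is the largest integer with $Q_J\ge k^{1/(d+2)}$. The shells are
disjoint, and $|m|\gtrsim\sum_j1/j\gtrsim\ln J$. On shell $j$ we have
$I(\lambda+\gamma\eps_p^2)\lesssim j$. By Lemma (a) and (d), the $w$ term
of~\eqref{eq:Af2} then contributes $\lesssim\sum_j1/j$ to $\mathcal C$.
The other contributions are bounded: $\D(f)\lesssim\sum_jj^{-2}$,
$\|Y_1\|_{-\lambda}^2\lesssim k^2Q_J^{-d-2}$, and
$\eps^2\|f-m\rho_k\|^2_{-\lambda}\lesssim k^dQ_J^{-2d}\ln(1/k)$. Hence
$|m|^2/\mathcal C\gtrsim\ln J\gtrsim\ln\ln(1/k)$, and~\eqref{eq:var}
completes the proof. $\square$

\textit{Appendix: Solution of the kinetic equation.}---
For a dispersion $cq^n$ the group speed is $ncq^{n-1}$.
Equation~\eqref{eq:kin} becomes
\begin{equation}
\frac{\Gamma_k}{k^{2n}}=D_0+b\int_{|q|<1}
\frac{\Gamma_q}{\Gamma_q^2+(vkq^{n-1}\cos\vartheta)^2},
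\label{eq:kinn}
\end{equation}
where $b=\kappa T\G^2/4$, $v=nc/2$, and $\vartheta$ is the angle between
$q$ and $k$. Define
\begin{align}
\nu(s)&=\frac{s-d}{s-n+1},\\
\mathcal K(s)&=\frac{b\,S_d}{(2\pi)^d}\,
\frac{\pi\,v^{-\nu}\,\overline{|\cos\vartheta|^{-\nu}}}
{2(s-n+1)\sin(\pi\nu/2)} .
\end{align}
Here $S_d$ is the area of the unit sphere in $\mathbb R^d$, and the bar
denotes an angular average.

\textbf{Theorem 2.} \textit{Let $2\le n\le d<2n$ be integers, and let
$D_0,b,v>0$. Equation~\eqref{eq:kinn} has a positive isotropic solution on
$0<k\le1$. Every such solution obeys $\Gamma_k/k^\zeta\to\mathcal A$ as
$k\to0$, where $\zeta$ is given by~\eqref{eq:zetan} and
$\mathcal A^{2-\nu(\zeta)}=\mathcal K(\zeta)$.}

\textit{Proof.} The angular average of
$\Gamma/(\Gamma^2+x^2\cos^2\vartheta)$ decreases with $\Gamma$. In $d=2$
it equals $(\Gamma^2+x^2)^{-1/2}$. In $d\ge3$ the law of $\cos\vartheta$
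is a mixture of uniform laws on intervals $[-r,r]$, and each of these
gives $\arctan(rx/\Gamma)/rx$. The map defined by~\eqref{eq:kinn}
therefore reverses order.

Let $\Theta(s)=2n-\nu(s)$. This function maps the interval
$[\Theta(2n),2n]$ into itself. On that interval $s>2n-1$,
$|\Theta'|\le1/n$, and $\nu$ stays in a compact subset of $(0,1)$. The
unique fixed point solves $(\zeta-n)(\zeta-2n+2)=d$, which
gives~\eqref{eq:zetan}.

Insert $\Gamma_q=aq^s$ in the last term of~\eqref{eq:kinn} and extend the
integral to all $q$. Substitute $y=aq^{s-n+1}/vk$ and use
\begin{equation}
\int_0^\infty\frac{y^{1-\nu}\,dy}{y^2+x^2}
=\frac{\pi|x|^{-\nu}}{2\sin(\pi\nu/2)} .
\end{equation}
The term becomes $\mathcal K(s)a^{\nu-1}k^{-\nu}$. If $a\ge v$, the region
$y\le1$ lies inside $|q|\le1$, so the original integral is at least a
fixed fraction of this value.

For existence, consider the convex set of continuous functions lying
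between $D_0k^{2n}$ and its image. The map preserves this set, and it is
continuous in the locally uniform topology by dominated convergence. The
$k$ derivative of the integrand is at most $2/k$ times the integrand, so
the images are locally equicontinuous. The Schauder--Tychonoff theorem
gives a solution.

Now take any positive isotropic solution, and let $r=\max(1-\nu)<1$. The
estimates above give a constant $C_0\ge\max(1,v)$ such that, on $(0,1]$,
\begin{align}
\Gamma_q\ge q^s/a&\ \Rightarrow\ \Gamma_k\le C_0a^rk^{\Theta(s)},
\nonumber\\
\Gamma_q\le aq^s&\ \Rightarrow\ \Gamma_k\ge k^{\Theta(s)}/(C_0a^r),
\end{align}
for all $a\ge\max(1,v)$. Start from $\Gamma_q\ge D_0q^{2n}$ and apply
these implications alternately. The exponents converge to $\zeta$. The
constants follow $a\mapsto C_0a^r$ and stay bounded. Hence
$\Gamma_k/k^\zeta$ has a finite upper limit $\mathcal A_+$ and a positive
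lower limit $\mathcal A_-$ as $k\to0$.

Any region $|q|>q_0>0$ contributes only $O(k^{2n})=o(k^\zeta)$ to
$\Gamma_k$. Order reversal then gives, with $\nu=\nu(\zeta)$,
\begin{equation}
\mathcal A_+\le\mathcal K(\zeta)\mathcal A_-^{\nu-1},\qquad
\mathcal A_-\ge\mathcal K(\zeta)\mathcal A_+^{\nu-1}.
\end{equation}
Dividing, $\mathcal A_+/\mathcal A_-\le(\mathcal A_+/\mathcal A_-)^{1-\nu}$.
The two limits therefore coincide, and
$\mathcal A^{2-\nu}=\mathcal K(\zeta)$. $\square$

For $n=2$ and $d=3$, we have $\nu=2-\sqrt3$ and
$\overline{|\cos\vartheta|^{-\nu}}=1/(\sqrt3-1)$, which
gives~\eqref{eq:amp}.

\end{document}
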